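# Ground states of the chiral Gross-Neveu model with isospin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large $N_c$ grand potential of the two-dimensional Nambu–Jona-Lasinio model with isospin is minimized over all static, almost periodic scalar and pion condensates, without an ansatz. In the chiral limit we prove Thies's conjecture that the product of the real kink crystal and the chiral spiral is the absolute minimum. The proof holds for every temperature and all three chemical potentials, and it yields all minimizers. With a bare mass, the minimum is shown to be homogeneous and unique up to a phase whenever $|\mu|\le T\ln(2+\sqrt3)$, for any isospin chemical potential. The crystal proposed earlier in this region is therefore not an equilibrium state.

## I. Introduction

Among the Gross-Neveu (GN) models [1], the one closest to the Nambu–Jona-Lasinio model of strong interactions is the variant with $N_c$ colors and isospin (isoNJL$_2$),

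$$
{\cal L}=\bar\psi(i\gamma^\mu\partial_\mu-m_0)\psi+\frac{g^2}{2}\left[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\vec\tau\psi)^2\right].\tag{1}
$$

At large $N_c$, equilibrium is determined by minimizing the Hartree-Fock (HF) grand potential over four functions $S(x),P_a(x)$. A solution of the HF equations is only a stationary point of this problem.

For $m_0=0$, Thies [2] constructed the non-Abelian twisted kinks of the model and conjectured its phase diagram. The condensate should be the GN kink crystal times a chiral spiral, with phase boundaries independent of the isospin chemical potential. He later showed that this field is self-consistent and, at $T=0$, at least as good as any homogeneous one [3]. That no better solution exists, in particular none with both neutral and charged pion condensates, has remained an assumption [3,5]. Unbiased numerical support is available at zero isospin chemical potential [6].

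For $m_0\ne0$ there are two competing pictures. Variational calculations with constant or plane wave fields give a homogeneous charged pion condensate at finite isospin density [7,8]. HF calculations with the charged condensate set to zero give a soliton crystal [3–5].

Here we solve the unrestricted minimization problem. In the chiral limit we do so for all parameters, proving the conjecture of Ref. [2] and classifying the minimizers. In the massive model we do so in a region that contains the whole plane of zero baryon chemical potential. There the first picture turns out to be exact.

Several of our tools have a long history. The use of spectral data as variational parameters goes back to Ref. [10], and finite-gap solutions of Peierls problems to Ref. [11]. The identities for the quasimomentum and the reflectionless argument belong to the theory of Johnson, Moser and Kotani [12,13], developed for matrix Dirac operators in Refs. [14,15]. The reconstruction of a potential from its spectrum follows the pattern of the matrix Borg and Hochstadt theorems [16]. Trace inequalities have been used to prove translation invariance in BCS theory [17]. What we add is a sharp lower bound for the grand potential with its cases of equality, and a comparison principle for the massive model.

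The paper is organized as follows. Sect. II defines the variational problem. Sect. III derives the lower bound, and Sect. IV locates the gaps of an optimal spectrum. Sect. V gives the phase diagram in the chiral limit, and Sect. VI an application to twisted kinks. The massive model is treated in Sect. VII, followed by a summary in Sect. VIII. Two appendices contain technical details.

## II. General formalism

We use the representation $\gamma^0=\sigma_1$, $\gamma_5=-\sigma_3$ of Ref. [2], put $N=2N_c$, and set the vacuum fermion mass to 1. The chemical potentials for fermion number, isospin and axial isospin are $\mu,\nu,\nu_5$. The last two are included in the HF Hamiltonian,

$$
H=i\sigma_3\partial_x+V-\nu\tau_3+\nu_5\sigma_3\tau_3,\qquad
V=\begin{pmatrix}0&\Delta^\dagger\\ \Delta&0\end{pmatrix},\qquad
\Delta=\begin{pmatrix}{\cal D}&-{\cal C}^*\\ {\cal C}&{\cal D}^*\end{pmatrix}.\tag{2}
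$$

Here ${\cal D}=S-iP_3$ and ${\cal C}=P_2-iP_1$, so that $V^2=|\Delta|^2\equiv|{\cal D}|^2+|{\cal C}|^2$.

A field is called *admissible* if $\Delta$ and $\Delta'$ are almost periodic in the sense of Bohr. This includes crystals of any period and incommensurate structures. Spatial averages are written $\langle\cdots\rangle$.

Let $d\rho(E)$ be the density of states of $H$ per unit length and isospin component, equal to $dE/\pi$ for $\Delta=0$. We use two standard facts about almost periodic operators [12,18]. First, $\rho$ can be computed either from the averaged resolvent or by counting levels on a long ring. Second, its support is the spectrum. Moreover $\rho$ is even, because $\sigma_3\tau_2H^*\tau_2\sigma_3=-H$. A level therefore contributes $-F(E)$ to the grand potential, with

$$
F(E)=\frac T2\ln\left(2\cosh\frac ET+2\cosh\frac\mu T\right),\qquad F\big|_{T=0}=\frac12\max(|E|,|\mu|).\tag{3}
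$$

We regularize by a proper time cutoff $\epsilon$, subtracting from $F$ the function

$$
\chi_\epsilon(E)=\frac{|E|}2+\frac1{4\sqrt\pi}\int_\epsilon^\infty\frac{dt}{t^{3/2}}\,e^{-tE^2},\qquad \chi_\epsilon''(E)=\sqrt{\epsilon/\pi}\;e^{-\epsilon E^2}.\tag{4}
$$

The grand potential density divided by $N$, relative to the free massless gas at the same $T,\mu,\nu,\nu_5$, is then

$$
\Omega[\Delta]=\lim_{\epsilon\to0}\left\{-\int(F-\chi_\epsilon)\Big(d\rho-\frac{dE}\pi\Big)+\frac{\langle|\Delta|^2-2m_0S\rangle}{2Ng^2}\right\}.\tag{5}
$$

The limit is taken at fixed mass parameter $\gamma$, using the vacuum gap equation

$$
\frac\pi{Ng^2}=\gamma+\int\chi_\epsilon''(E)\ln|2E|\,dE,\qquad \gamma=\frac{\pi m_0}{Ng^2}.\tag{6}
$$

If $\Omega_0$ denotes the functional in the chiral limit, then

$$
\Omega=\Omega_0+\frac\gamma{2\pi}\langle|\Delta|^2-2S\rangle.\tag{7}
$$

As observed in Refs. [2,3], a chiral rotation linear in $x$ removes $\nu$ and $\nu_5$ from $H$. It replaces $\Delta$ by

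$$
\tilde\Delta=e^{-i(\nu+\nu_5)\tau_3x}\,\Delta\,e^{-i(\nu-\nu_5)\tau_3x}.\tag{8}
$$

This is a bijection of the admissible fields that preserves $\rho$ and $|\Delta|$, hence also $\Omega_0$.

In the rotated frame, $H^2=-\partial_x^2+|\Delta|^2+i\sigma_3\tilde V'$. The Duhamel expansion then gives, for $t\to0$,

$$
\int e^{-tE^2}d\rho=\frac1{\sqrt{\pi t}}\left[1-t\langle|\Delta|^2\rangle+\frac{t^2}2\langle|\Delta|^4+|\tilde\Delta'|^2\rangle+o(t^2)\right].\tag{9}
$$

## III. Lower bound for the grand potential

Until Sect. VII we take $\gamma=0$ and use Eq. (8) to set $\nu=\nu_5=0$.

Let $\lambda(E)\ge0$ be the mean of the two nonnegative Lyapunov exponents of the Dirac equation at energy $E+i0$, and let $L=\sqrt{-d^2/dE^2}$. Appendix 1 shows that $\lambda$ is bounded, that $\int\lambda\ln(2+|E|)\,dE<\infty$, and that

$$
\pi\,d\rho=(1-L\lambda)\,dE,\qquad \int\lambda\,dE=\frac\pi2\langle|\Delta|^2\rangle.\tag{10}
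$$

The first relation holds in the sense of distributions.

For a decaying function $f$ one has $Lf=\pi^{-1}f''*\ln|2E|$, where $*$ denotes convolution. Define

$$
w=F''*\ln|2E|,\qquad w_\epsilon=\chi_\epsilon''*\ln|2E|.\tag{11}
$$

The function $w$ is even and grows like $\ln|E|$. It is real analytic for $T>0$ and equals $\frac12\ln(4|E^2-\mu^2|)$ for $T=0$.

By Eqs. (6) and (10), the braces in Eq. (5) equal $\pi^{-2}\int\lambda\,[w-w_\epsilon+w_\epsilon(0)]\,dE$. The difference $w_\epsilon(E)-w_\epsilon(0)=w_1(\sqrt\epsilon E)-w_1(0)$ tends to zero and is bounded by a multiple of $\ln(2+|E|)$. Dominated convergence gives

$$
\Omega_0=\frac1{\pi^2}\int\lambda(E)\,w(E)\,dE.\tag{12}
$$

Thus $\Omega_0$ is linear in $\lambda$, which obeys the linear constraints $\lambda\ge0$ and $\rho\ge0$. Appendix 2 constructs Lagrange multipliers for these constraints. It provides an even, integrable function $u$, with $u'$ locally square integrable, such that

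$$
u\ge0,\qquad v\equiv w+Lu\ge0,\qquad v=0\ \text{ on }\ G\equiv\{E:u(E)>0\}.\tag{13}
$$

This function depends only on $T$ and $\mu$, and the next section shows that its support is compact. Inserting $w=v-Lu$ into Eq. (12) and using Eq. (10), we obtain

$$
\pi^2\,\Omega_0[\Delta]=-\int u\,dE+\int v\lambda\,dE+\pi\int u\,d\rho.\tag{14}
$$

The first term is independent of the field, and the other two are nonnegative.

## IV. Location of the gaps

We now show that $G$ consists of at most two bounded intervals.

No component of $G$ is unbounded. Otherwise we could test $Lu=-w$ with a nonnegative bump function translated to infinity. The left side would tend to zero because $u$ is integrable, while the right side would diverge. Each component therefore contains a local maximum of $u$.

To count these maxima, define for $z=E+iy$ with $y>0$

$$
Y(z)=\int F''(E')\ln[-2i(z-E')]\,dE'-\frac1\pi\int\frac{u(E')\,dE'}{(E'-z)^2}.\tag{15}
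$$

Its boundary value is $v-i(u'+\pi F')$. Its real part is the Poisson integral of $v$, so ${\rm Re}\,Y\ge0$. Since $v=0$ on $G$, the function $Y$ continues analytically across $G$ by reflection.

Consider $T=0$ first. On a component of $G$ that contains neither $\mu$ nor $-\mu$, $F'$ is constant. The Cauchy-Riemann equations then give $u''=\partial_y{\rm Re}\,Y\ge0$. A convex function cannot be positive inside an interval and vanish at both ends. Hence every component contains $\mu$ or $-\mu$, and there are at most two.

For $T>0$, introduce the meromorphic function

$$
Z(z)=Y(z)+i\pi F'(z),\qquad F'(z)=\frac14\left[\tanh\frac{z-\mu}{2T}+\tanh\frac{z+\mu}{2T}\right].\tag{16}
$$

In the strip $0<y<2\pi T$ it has at most two poles, both simple, at $\pm\mu+i\pi T$. The imaginary part of $F'$ vanishes on both edges of the strip and for $E\to\pm\infty$. For any $\delta>0$ we therefore have ${\rm Re}(Z+\delta)>0$ on the boundary of every sufficiently long rectangle that nearly fills the strip. By the argument principle, $Z=-\delta$ has at most two solutions in the strip.

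On $G$ we have $Z=-iu'$, so $u$ is analytic there. Near a local maximum $E_0$,

$$
Z(z)=ic\,(z-E_0)^n[1+O(z-E_0)],\qquad c>0,\quad n\text{ odd}.\tag{17}
$$

For small $\delta$ this gives a solution of $Z=-\delta$ with $z-E_0\simeq(\delta/c)^{1/n}e^{i\pi/2n}$, which lies inside the strip. Hence $u$ has at most two local maxima in $G$.

Since $u$ is even, only three cases remain for any $T\ge0$:

$$
G=\emptyset,\qquad G=\{|E|<\beta\},\qquad G=\{\alpha<|E|<\beta\}\quad(0\le\alpha<\beta).\tag{18}
$$

In the second case we set $\alpha=0$.

We also need that $v>0$ almost everywhere outside $\bar G$. The function $v$ is real analytic there. (At $T=0$, the condition $v\ge0$ forces the singular points $\pm\mu$ into $\bar G$.) If $v$ vanished on an interval outside $\bar G$, then $Y$ would equal the analytic continuation of $-i\pi F'$ from that interval. This continuation is periodic or constant in $y$, whereas ${\rm Re}\,Y(iy)\to\infty$. So the zeros of $v$ outside $\bar G$ are isolated.

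## V. Phase diagram in the chiral limit

Associate with $G$ the real field

$$
S_{\rm GN}(x)=\begin{cases}0,&G=\emptyset,\\[2pt] \beta,&\alpha=0,\\[2pt] (\beta-\alpha)\,{\rm sn}\Big((\beta+\alpha)x,\dfrac{\beta-\alpha}{\beta+\alpha}\Big),&\alpha>0,\end{cases}\tag{19}
$$

where the second argument of sn is the modulus. The last line is the GN kink crystal, related to the form used in Refs. [2,9] by a Landen transformation.

**Theorem 1.** *Let $\gamma=0$, $T\ge0$, and let $\mu,\nu,\nu_5$ be arbitrary. The admissible fields that minimize $\Omega$ are exactly*

$$
\Delta(x)=S_{\rm GN}(x-x_0)\;e^{i(\nu+\nu_5)\tau_3x}\;U\;e^{i(\nu-\nu_5)\tau_3x},\qquad U\in{\rm SU(2)},\quad x_0\in\mathbb R.\tag{20}
$$

*The function $S_{\rm GN}$ and the minimal value of $\Omega$ depend only on $T$ and $\mu$.*

We work in the frame (8). For $\Delta=S_{\rm GN}U$, a global chiral rotation reduces $H$ to two copies of the GN Hamiltonian. Its band edges are $\pm\beta$ for the constant field and $\pm\alpha,\pm\beta$ for the crystal [9]. So there are no states in $G$, and all solutions outside $\bar G$ are Bloch waves, with $\lambda=0$. Both nonnegative terms in Eq. (14) vanish, and the fields (20) are absolute minima.

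Conversely, Eq. (14) shows that every minimizer satisfies

$$
\rho(G)=0,\qquad \lambda=0\ \text{ almost everywhere outside }G.\tag{21}
$$

If $G$ is empty, Eq. (10) gives $\Delta=0$. Otherwise we must reconstruct $\Delta$ from Eq. (21).

For this we use the Weyl matrix $X(x,z)$ and the quasimomentum $k(z)$ of Appendix 1. The matrix $X$ is analytic for $y>0$, with $\|X\|<1$. The diagonal of the resolvent is $\frac i2K$, where $K=(1+X)(1-X)^{-1}$.

By Eqs. (21) and (A7), $k$ is real analytic on the bands $\mathbb R\setminus\bar G$. The left side of Eq. (A6) therefore tends to zero there, so that

$$
\big\langle\|X-X^\dagger\|^2\big\rangle\to0\qquad(y\to0),\tag{22}
$$

locally uniformly on the bands.

To obtain a statement at a fixed point $x$, take Bochner-Fejér kernels $\varphi_n$. These are nonnegative trigonometric polynomials of mean 1, chosen so that $\langle\varphi_nX(\cdot,z)\rangle\to X(x,z)$ on a countable dense set of $z$. Each $\langle\varphi_nX\rangle$ is analytic and of norm at most 1. By Eq. (22) and Schwarz reflection, it extends to $\mathbb C\setminus\bar G$. By Vitali's theorem the same holds for $X(x,z)$, with $X(x,z^*)=X(x,z)^\dagger$. The maximum principle gives $\|X\|<1$ on this whole domain. Hence $K$ is analytic there, has positive Hermitian part, and tends to 1 at infinity.

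On $G$ there is no spectrum, so the resolvent is Hermitian and $K$ is anti-Hermitian. The continued $K$ therefore changes sign across $G$. So does

$$
Q(z)=\sqrt{(z^2-\alpha^2)(z^2-\beta^2)}\simeq z^2,\tag{23}
$$

with cuts along $G$. Their product is analytic except possibly at the endpoints of $G$.

Near an endpoint, use a local variable that maps the slit neighborhood to a half-disc. There $K$ has positive Hermitian part, vanishing on the punctured diameter, so it has at most a simple pole. This pole is cancelled by the zero of $Q$. Consequently

$$
J\equiv QK\sigma_3=z^2\sigma_3+zJ_1+J_0\tag{24}
$$

is a polynomial in $z$. By Eq. (A3) it obeys

$$
J^2=Q^2,\qquad \partial_xJ=[-i\sigma_3(z-V),J].\tag{25}
$$

The orders $z^3,z^2$ of the first equation and $z^2,z$ of the second give

$$
J_1=-\sigma_3V,\qquad J_0=\tfrac12(|\Delta|^2-\alpha^2-\beta^2)\,\sigma_3-\tfrac i2V'.\tag{26}
$$

The remaining orders then yield

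$$
\begin{aligned}
[V,V']&=0,\\
|\Delta'|^2&=\big(|\Delta|^2-(\beta+\alpha)^2\big)\big(|\Delta|^2-(\beta-\alpha)^2\big),\\
\Delta''&=2\big(|\Delta|^2-\alpha^2-\beta^2\big)\Delta.
\end{aligned}\tag{27}
$$

The first line says that $\Delta$ and $\Delta'$ are collinear as real four-vectors. The third line describes motion in a central force, so $\Delta$ stays on a fixed line through the origin. Thus $\Delta$ is a real function times a constant SU(2) matrix.

For $\alpha>0$, the bounded real solutions of the last two lines are the translates of the sn function in Eq. (19). For $\alpha=0$ they are $\pm\beta$ and $\pm\beta\tanh\beta(x-x_0)$, and the latter are not almost periodic. Undoing the rotation (8) completes the proof.

For $\tilde\Delta$ a real multiple of the unit matrix, $\Omega$ is the GN grand potential per flavor. The numbers $\alpha,\beta$ are therefore those obtained in Ref. [9] by minimizing within the family (19). The phase boundaries are those of the GN model for all $\nu,\nu_5$, as conjectured.

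In components, Eq. (20) reads

$$
{\cal D}=d\,S_{\rm GN}\,e^{2i\nu x},\qquad {\cal C}=c\,S_{\rm GN}\,e^{-2i\nu_5x},\qquad |c|^2+|d|^2=1.\tag{28}
$$

The field of Ref. [2] is $c=0$. Minimizers with both condensates exist, but the two must share the same profile, and they gain nothing in $\Omega$.

## VI. Twisted kinks and the energy of matter

Equation (14) also gives the twisted kink masses a variational meaning. At $T=\mu=0$, the conditions (13) are solved by

$$
u(E)=\sqrt{1-E^2}-|E|\arccos|E|\quad(|E|<1),\qquad u=0\ \text{ otherwise}.\tag{29}
$$

This can be read off from $Y=\ln[-i(z+\sqrt{z^2-1})]$.

Consider an HF state with admissible mean field in which color $i$ has fermion density $n_i$. Order the colors so that $|n_1|\ge|n_2|\ge\dots$, and put $n_{N_c+1}=0$. Let $j(n)$ be the number of colors with $|n_i|>n$, and let $e(n)$ be the inverse of the counting function $n=2\rho((0,e])$.

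The added fermions or antifermions cost at least $\int_0^\infty j(n)e(n)\,dn$. By Eq. (14), deforming the Dirac sea costs at least $(N/\pi)\int_0^\infty u(e(n))\,dn$. Since $u'(e)=-\arccos e$, the sum $Nu(e)/\pi+je$ is smallest at $e=\cos(\pi j/N)$. The energy density above the vacuum therefore obeys

$$
{\cal E}\ge\sum_{j=1}^{N_c}\big(|n_j|-|n_{j+1}|\big)M_j,\qquad M_j=\frac N\pi\sin\frac{\pi j}N.\tag{30}
$$

Here $M_j$ is exactly the mass found in Ref. [2] for the twisted kink carrying $j$ fermions. No such HF state has less energy than the rest masses of twisted kinks with the same color charges.

## VII. Bare mass and charged pion condensation

Now let $\gamma>0$. Axial isospin is no longer conserved, so we set $\nu_5=0$. The term $\langle S\rangle$ in Eq. (7) is not determined by the spectrum, and a different argument is needed.

Put $\Phi(s)=F(\sqrt s)$, and let $\hat\Phi$ be its least concave majorant on $s\ge0$. Let $E_c\ge0$ be the smallest number such that $\hat\Phi=\Phi$ for $s\ge E_c^2$. At $T=0$, the tangent construction gives $E_c=2|\mu|$.

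For $T>0$, write $\xi=\sqrt s/T$ and $\eta=\cosh(\mu/T)$. Then $1/\Phi'=4T\xi(\cosh\xi+\eta)/\sinh\xi$, and

$$
\sinh^2\xi\;\frac d{d\xi}\frac{\xi(\cosh\xi+\eta)}{\sinh\xi}=\sum_{n\ge1}\frac{4^n-2n\eta}{(2n+1)!}\,\xi^{2n+1}.\tag{31}
$$

For $\eta\le2$ all coefficients are nonnegative, so $E_c=0$. For any $\eta$ we have $\Phi''<0$ at large $s$ and $\Phi-s\Phi'\to\infty$, so $E_c$ is finite.

**Theorem 2.** *Let $\gamma>0$ and let $\nu$ be arbitrary. Let $\Delta_*$ be a local minimum of $\Omega$ among constant fields, and let $E_g$ be the smallest $|E|$ in its spectrum. If $E_c=0$ or $E_g>E_c$, then $\Delta_*$ minimizes $\Omega$ among all admissible fields. It is the only minimizer, up to a constant phase of ${\cal C}$.*

*In particular, for all $\nu$ and $\gamma>0$ the equilibrium state is homogeneous whenever*

$$
|\mu|\le T\ln(2+\sqrt3).\tag{32}
$$

The idea is to trade all spatial fluctuations for a constant charged pion condensate. To any field we associate the constant field $\Delta^\sharp$ with

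$$
{\cal D}^\sharp=\langle{\cal D}\rangle,\qquad {\cal C}^\sharp=\sqrt{\langle|\Delta|^2\rangle-|\langle{\cal D}\rangle|^2}.\tag{33}
$$

We also allow a *mixture* of two fields. In that case $\langle\cdots\rangle$, $\rho$ and $\Omega$ denote weighted averages over the two members.

For a constant field, $H^2$ acts on plane waves of momentum $p$ as the matrix

$$
B_p({\cal D},r)=(p\sigma_3+\nu\tau_3)^2-\nu\{\tau_3,V\}+r,\qquad r=|\Delta|^2.\tag{34}
$$

The charged condensate drops out of the anticommutator, so $B_p$ is an affine function of $({\cal D},r)$. Its eigenvalues, each twofold degenerate, are

$$
\Big(\sqrt{p^2+|{\cal D}|^2}\pm\nu\Big)^2+|{\cal C}|^2.\tag{35}
$$

For an arbitrary field on a ring, the quadratic form $\|H\psi\|^2$ on plane waves of momentum $p$ is given by the same matrix, with ${\cal D}$ and $r$ replaced by their averages. Evaluate the trace of $(s-H^2)_+$ in the plane wave basis that diagonalizes these matrices. Jensen's inequality gives

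$$
{\rm Tr}\,(s-H^2)_+\ge\sum_p{\rm tr}\,(s-B_p)_+,
$$

where $(\cdot)_+$ is the positive part. In the limit of a long ring,

$$
W(s)\equiv\int(s-E^2)_+\,(d\rho-d\rho^\sharp)\ge0.\tag{36}
$$

This also holds for mixtures, because ${\rm tr}(s-B)_+$ is convex in $B$.

The Laplace transform of $W$ follows from Eq. (9):

$$
t^2\int_0^\infty e^{-ts}W(s)\,ds=\int e^{-tE^2}(d\rho-d\rho^\sharp)=\frac{t^{3/2}}{2\sqrt\pi}\,[\Sigma+o(1)],\tag{37}
$$

$$
\Sigma=\Big\langle\big(|\Delta|^2-\langle|\Delta|^2\rangle\big)^2+\big|{\cal D}'-2i\nu({\cal D}-\langle{\cal D}\rangle)\big|^2+|{\cal C}'|^2\Big\rangle.\tag{38}
$$

If $W$ vanishes at large $s$, the left side of Eq. (37) is $O(t^2)$, and hence $\Sigma=0$.

Let $\hat\Omega\le\Omega$ be the functional obtained from Eq. (5) by replacing $F(E)$ with $\hat\Phi(E^2)$ in the integral over $d\rho$. The last term of Eq. (5) is the same for $\Delta$ and $\Delta^\sharp$. In the first term, insert $f(E^2)=\int_0^\infty f''(s)(s-E^2)_+\,ds$ for $f(s)=\hat\Phi(s)-\chi_\epsilon(\sqrt s)$. The regulator contributes

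$$
-\frac1{4\sqrt\pi}\int_0^\epsilon dt\,\sqrt t\int_0^\infty e^{-ts}W(s)\,ds,
$$

which is $O(\epsilon)$ by Eq. (37). Therefore

$$
\hat\Omega[\Delta]-\hat\Omega[\Delta^\sharp]=-\int_0^\infty\hat\Phi''(s)\,W(s)\,ds\ge0,\tag{39}
$$

and equality implies $\Sigma=0$.

Applied to mixtures of constant fields, Eq. (39) says that $\hat\Omega$ is a convex function of $({\cal D},r)$ on the convex set $r\ge|{\cal D}|^2$. Under the hypothesis of the theorem, $\hat\Omega=\Omega$ for constant fields near $\Delta_*$. So $\Delta_*$ is a local, and hence a global, minimum of this convex function. For every admissible field it follows that

$$
\Omega[\Delta]\ge\hat\Omega[\Delta]\ge\hat\Omega[\Delta^\sharp]\ge\hat\Omega[\Delta_*]=\Omega[\Delta_*].\tag{40}
$$

To prove uniqueness, note first that ${\cal D}_*$ is real and positive. Indeed, by Eq. (35), $\Omega_0$ does not depend on the phase of a constant ${\cal D}$. Near ${\cal D}=0$ it changes by $O(|{\cal D}|^2)$, with at most an extra logarithm if $T=\mu={\cal C}=0$. The linear term in Eq. (7) therefore excludes ${\cal D}_*=0$ and fixes the phase.

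Now let $\Delta$ be any minimizer, and mix it with $\Delta_*$ in equal parts. Equality must hold in Eq. (39) for this mixture, so $\Sigma=0$. This means

$$
|\Delta|=|\Delta_*|,\qquad {\cal C}'=0,\qquad {\cal D}'=2i\nu({\cal D}-{\cal D}_*).\tag{41}
$$

For $\nu\ne0$ we get ${\cal D}={\cal D}_*+d\,e^{2i\nu x}$. Since $|{\cal D}|$ is constant and ${\cal D}_*\neq0$, we must have $d=0$. For $\nu=0$ both fields are constant, $\Omega_0$ depends only on $|\Delta|$, and the mass term aligns both with the $S$ axis. This proves uniqueness.

Finally, a minimum among constant fields always exists, by Eq. (7) and the lower bound (14). In the region (32) we have $E_c=0$, which completes the proof of the theorem.

At $T=\mu=0$ the phases can be identified explicitly. Try ${\cal C}=0$ and ${\cal D}=M>0$. For $M\le|\nu|$, the spectrum (35) is gapless and $\partial\Omega/\partial|{\cal C}|^2=-\infty$. For $M>|\nu|$, stationarity in $M$ requires $M\ln M+\gamma(M-1)=0$, that is, $M=1$. At this point

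$$
\frac{\partial\Omega}{\partial|{\cal C}|^2}=\frac\gamma{2\pi}-\frac{\nu^2}{4\pi}\int\frac{dp}{\sqrt{p^2+1}\,(p^2+1-\nu^2)}=\frac1{2\pi}\left(\gamma-\frac{\nu\arcsin\nu}{\sqrt{1-\nu^2}}\right).\tag{42}
$$

By convexity, the vacuum is the minimum precisely when this derivative is nonnegative. It vanishes at the threshold $|\nu|=m_\pi/2$ known from the homogeneous calculation [7], where $m_\pi$ is the pion mass.

For all $|\nu|>m_\pi/2$, the ground state is therefore the homogeneous charged pion condensate. By Theorem 2, the $\mu=0$ ground state remains the ground state for $|\mu|<E_g/2$.

For example, at $\gamma=0.1$ Eq. (42) ends the vacuum phase at $\nu\approx0.306$. The calculation with ${\cal C}=0$ keeps the vacuum up to $\nu=0.385$ and then finds a crystal [4]. Theorem 2 shows that, everywhere in the region (32), the crystals of Refs. [3–5] have a strictly higher grand potential than the homogeneous minimum.

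## VIII. Summary and conclusions

We have determined all minimizers of the large $N_c$ grand potential of the massless isoNJL$_2$ model among static, almost periodic fields. The phase diagram conjectured in Ref. [2] is correct for all $T,\mu,\nu,\nu_5$. Isospin symmetry forces the spectrum to be even, and no non-Abelian field with an even spectrum can beat the GN crystal. The same bound shows that the twisted kink masses limit the energy of matter from below.

A bare mass lifts the degeneracy in Eq. (28). In the region (32), which includes the whole $(\nu,T)$ plane, the equilibrium state is homogeneous. The assumption of a vanishing charged pion condensate gives the wrong phase diagram there.

We have not solved the massive model at larger $\mu$, where the hypothesis of Theorem 2 fails and crystals are expected. Calculations in that region will have to include the charged condensate.

## Appendix 1: Quasimomentum of the multicomponent Dirac equation

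The identities below are of a standard type [12–15]. We derive them in the form needed here, for $\nu=\nu_5=0$.

The equation $H\psi=z\psi$ with $y={\rm Im}\,z>0$ reads $\psi'=A\psi$, where $A=-i\sigma_3(z-V)$. It implies

$$
(\psi^\dagger\sigma_3\psi)'=2y\,\psi^\dagger\psi.\tag{A1}
$$

Write $\psi_1,\psi_2$ for the two chiral components. By Weyl theory, the solutions decaying at $-\infty$ satisfy $\psi_2=a\psi_1$, and those decaying at $+\infty$ satisfy $\psi_1=b\psi_2$. The $2\times2$ matrices $a,b$ are analytic in $z$, almost periodic in $x$, and strictly contractive uniformly in $x$. Put

$$
X=\begin{pmatrix}0&b\\a&0\end{pmatrix},\qquad \Psi=1+X,\qquad
\Lambda\equiv\Psi^{-1}(A\Psi-\Psi')=\begin{pmatrix}-iz+i\Delta^\dagger a&0\\0&iz-i\Delta b\end{pmatrix}.\tag{A2}
$$

The matrix $K\sigma_3=\Psi\sigma_3\Psi^{-1}$ equals $\pm1$ on the two spaces of solutions. Therefore

$$
(K\sigma_3)^2=1,\qquad (K\sigma_3)'=[A,K\sigma_3].\tag{A3}
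$$

The resolvent kernel at $(x\pm0,x)$ is $\frac i2(K\mp\sigma_3)$, with mean $\frac i2K$.

Since ${\rm tr}\,A=0$ and $\ln\det\Psi$ is bounded, $\langle{\rm tr}\,\Lambda\rangle=0$. We define the quasimomentum by

$$
k(z)=\tfrac i4\langle{\rm tr}\,\sigma_3\Lambda\rangle=z-\tfrac12\langle{\rm tr}\,\Delta^\dagger a\rangle=z-\tfrac12\langle{\rm tr}\,\Delta b\rangle.\tag{A4}
$$

With $R=\Psi^{-1}\partial_z\Psi$, one has $\partial_z\Lambda=-i\Psi^{-1}\sigma_3\Psi+[\Lambda,R]-R'$. Multiplying by $\sigma_3$ and averaging the trace gives the first identity below. For the second, apply Eq. (A1) to a basis of each space of solutions and average the logarithmic derivative of the determinant. The results are

$$
\frac{dk}{dz}=\frac14\langle{\rm tr}\,K\rangle,\qquad \frac{{\rm Im}\,k}y=\frac14\Big\langle{\rm tr}\,\frac{1+X^\dagger X}{1-X^\dagger X}\Big\rangle\ge1.\tag{A5}
$$

Odd powers of $X$ are traceless, and Hölder's inequality gives $|{\rm tr}\,X^{2n}|\le{\rm tr}(X^\dagger X)^n$. Expanding Eq. (A5) and keeping only the term $n=1$, we find

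$$
\frac{{\rm Im}\,k}y-{\rm Re}\frac{dk}{dz}=\frac12\sum_{n\ge1}\big\langle{\rm tr}(X^\dagger X)^n-{\rm Re}\,{\rm tr}\,X^{2n}\big\rangle\ge\frac14\big\langle\|X-X^\dagger\|^2\big\rangle.\tag{A6}
$$

The Riccati equation $a'=2iza-i\Delta-ia\Delta^\dagger a$ integrates to

$$
a(x)=-i\int_0^\infty e^{2izs}(\Delta+a\Delta^\dagger a)(x-s)\,ds.
$$

Hence $\|a\|\le\sup|\Delta|/y$, and likewise for $b$. As $\Delta'$ is bounded, one iteration gives $a=\Delta/2z+O(y^{-2})$ at $z=iy$.

The function $k-z$ is thus bounded, has nonnegative imaginary part, and vanishes at $i\infty$. With $\lambda(E)={\rm Im}\,k(E+i0)$, it follows that

$$
k(z)=z+\frac1\pi\int\frac{\lambda(E)\,dE}{E-z},\qquad \int\frac{y^2\lambda(E)\,dE}{E^2+y^2}=\frac\pi2\langle|\Delta|^2\rangle+O(1/y).\tag{A7}
$$

The second relation gives the sum rule in Eq. (10). It also gives $\int_{|E|>y}\lambda\,dE=O(1/y)$, so the logarithmic moment of $\lambda$ is finite.

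Finally, by Eq. (A5), ${\rm Re}\,dk/dz$ is the Poisson integral of $\pi\,d\rho$. By Eq. (A7) it is the Poisson integral of $1-L\lambda$. Letting $y\to0$ proves the first relation in Eq. (10).

## Appendix 2: Construction of the Lagrange multiplier

We minimize, over integrable functions $u$,

$$
I[u]=\tfrac12q[u]+\int w\,|u|\,dE,\qquad q[u]=\int uLu\,dE=\frac1{2\pi}\iint\frac{[u(E)-u(E')]^2}{(E-E')^2}\,dE\,dE'.\tag{B1}
$$

Choose a bounded interval $B$ outside which $w\ge1$. Note that $w$ is square integrable on $B$, also at $T=0$. For a bounded interval $B'$ disjoint from $B$, the Cauchy-Schwarz inequality gives

$$
\Big(\int_Bu^2\Big)^{1/2}\le C_{B'}\,q[u]^{1/2}+\frac{|B|^{1/2}}{|B'|}\int_{B'}|u|.\tag{B2}
$$

Taking $B'$ long enough, we obtain $I\ge\frac14q+\frac12\int|u|-{\rm const}$. A minimizing sequence is therefore bounded in $L^1$ and in the Sobolev space $H^{1/2}$. A subsequence converges locally in $L^2$, and by Fatou's lemma its limit is a minimizer.

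Replacing $u$ by $|u|$ does not increase $I$, so we may take $u\ge0$. On nonnegative functions $I$ is convex, so we may also take $u$ even.

Varying $u$ by an arbitrary test function $\varphi$ gives $|\int uL\varphi|\le\int|w||\varphi|$. Thus $Lu$ is a function with $|Lu|\le|w|$. It is locally square integrable, so by ellipticity of $L$ the same is true of $u'$. In particular, $u$ is continuous and $G$ is open.

Variations with $\varphi\ge0$ give $w+Lu\ge0$. Variations of either sign supported in $G$ give equality there. These are the properties (13).

## References

[1] D. J. Gross and A. Neveu, Phys. Rev. D **10**, 3235 (1974).

[2] M. Thies, *Non-Abelian twisted kinks in chiral Gross-Neveu model with isospin*, arXiv:1512.03894.

[3] M. Thies, *Phase structure of the 1+1 dimensional Nambu–Jona-Lasinio model with isospin*, arXiv:1911.11439.

[4] M. Thies, *First-order phase boundaries of the massive 1+1 dimensional Nambu–Jona-Lasinio model with isospin*, arXiv:2002.01190.

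[5] M. Thies, *Tricritical curve of massive chiral Gross-Neveu model with isospin*, arXiv:2207.14503.

[6] A. Heinz, F. Giacosa, M. Wagner, D. H. Rischke, arXiv:1508.06057.

[7] D. Ebert and K. G. Klimenko, arXiv:0911.1944.

[8] P. Adhikari and J. O. Andersen, arXiv:1610.01647.

[9] O. Schnetz, M. Thies, K. Urlichs, Ann. Phys. **314**, 425 (2004).

[10] R. F. Dashen, B. Hasslacher, A. Neveu, Phys. Rev. D **12**, 2443 (1975); S.-S. Shei, Phys. Rev. D **14**, 535 (1976).

[11] E. D. Belokolos, Teor. Mat. Fiz. **45**, 268 (1980); I. M. Krichever, Funkts. Anal. Prilozh. **16** (4), 10 (1982).

[12] R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982).

[13] S. Kotani and B. Simon, Commun. Math. Phys. **119**, 403 (1988).

[14] E. Korotyaev, arXiv:math/0612285.

[15] C. Sadel and H. Schulz-Baldes, arXiv:0902.1935.

[16] S. Clark and F. Gesztesy, arXiv:math/0102040; E. D. Belokolos, F. Gesztesy, K. A. Makarov, L. A. Sakhnovich, arXiv:math/0201019.

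[17] C. Hainzl and R. Seiringer, arXiv:1511.01995; A. Deuchert, A. Geisinger, C. Hainzl, M. Loss, arXiv:1612.03303.

[18] M. A. Shubin, Russ. Math. Surv. **34** (2), 109 (1979).
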